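# Sharpness and Locality of the Percolation Transition for Level Sets of Shot Noise Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study percolation of the excursion sets $\{f>\ell\}$ of shot noise fields on $\mathbb R^d$, $d\ge2$. The smoothing kernel is nonnegative and Hölder continuous, with an integrable envelope. The marks have an exponential moment, and they may have atoms and both signs. We prove that the phase transition in the level $\ell$ is sharp. Above the critical level, connection probabilities decay exponentially. Below it, for kernels with cubic symmetry, the excursion set percolates in slabs, and the probability that a cube is not crossed is exponentially small in its surface area. For such kernels in the plane, the critical level is zero for every symmetric mark law. The proof combines an envelope bound for suprema of smoothed Poisson noise with a rearrangement of the Poisson points, which replaces the Cameron–Martin shift of the Gaussian theory.

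## 1 Introduction

Shot noise fields, that is, compound Poisson noise smoothed by a kernel $k$,

$$f(x)=\sum_i s_i\,k(x-y_i),\qquad x\in\mathbb R^d, \tag{1.1}$$

are a basic non-Gaussian model of a random medium. Here the $y_i$ form a homogeneous Poisson process and the $s_i$ are independent, identically distributed marks. The excursion set $\mathcal E(\ell)=\{f>\ell\}$ may describe one phase of a composite material, or the region covered by a network of transmitters. Its large-scale connectivity changes at the critical level

$$\ell_c=\sup\{\ell:\ \mathbb P(\mathcal E(\ell)\text{ has an unbounded component})>0\}.$$

The sharpness problem asks whether $\ell_c$ is the only level at which the model can behave critically.

For Bernoulli percolation, exponential decay throughout the subcritical phase is due to Menshikov [17] and Aizenman and Barsky [1]. Percolation in slabs throughout the supercritical phase is due to Grimmett and Marstrand [12]. Duminil-Copin, Raoufi and Tassion [7, 8, 9] extended the subcritical result to many dependent models by means of decision trees. For level sets of the Gaussian free field, sharpness was proved in [6] by interpolation with models of finite range. Severo [20] adapted that scheme to smooth, positively correlated Gaussian fields in every dimension, using the Cameron–Martin theorem.

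Less is known for shot noise. The existence of a phase transition was studied by Molchanov and Stepanov [18] and by Broman and Meester [3]. Sharpness in the intensity, for indicator kernels of bounded grains, is proved in [15]. The work closest to ours is that of Lachièze-Rey and Muirhead [13], see also [14]. They treat planar fields with symmetric marks, and obtain the transition in the level when the marks have a log-concave density. For other symmetric marks they obtain a transition in the intensity of the positive marks. To our knowledge, sharpness in the level has remained open for $d\ge3$, and in the plane for marks as simple as $s_i=1$ or $s_i=\pm1$. The obstacle is that such fields have no Cameron–Martin space: a small deterministic shift can make the law singular.

We solve this problem under an integrability condition on the kernel that is optimal for radially decreasing kernels and positive marks. The starting point is an idea of Ernst, Gottschalk, Kalmes, Kowalewitz and Reese [10], who studied diffusion equations with Lévy coefficients. They bound the supremum of a smoothed Poisson field, or of a truncation remainder, by moving the supremum inside the sum. This replaces the kernel by its envelope and leaves a Poisson sum with an explicit Laplace transform. They then combine the resulting bound with an a priori estimate for their equation. Our argument follows this pattern and has three parts.

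The first part is an a priori estimate for percolation. The probability that a box of side $L$ is pivotal is at most $e^{CL^d}$ times the probability that a small change of level is pivotal. To prove it, we first change the connectivity by exchanging the points of one block with those of an empty block. We then write the exchange as a product of tiny moves, each of which preserves the Poisson law. Local surgery on pivotal boxes goes back to Aizenman and Grimmett [2], and the decomposition into adjacent transpositions is borrowed from the study of exclusion processes [5].

The second part is an approximation theorem. The envelope bound shows that a significant truncation error at scale $L$ has probability at most $e^{-C'L^d}$, with $C'$ as large as we wish. This compensates the constant in the a priori estimate. An interpolation in the manner of [6, 20] then compares $f$ with a field of finite range, at the cost of an arbitrarily small change of level (Theorem 4.2).

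The third part is sharpness. Write $\Lambda_R=[-R,R]^d$. For every $d\ge2$ we obtain

$$\mathbb P\big(\Lambda_1\leftrightarrow\partial\Lambda_R\text{ in }\mathcal E(\ell)\big)\le Ce^{-cR}\qquad(\ell>\ell_c)$$

in Theorem 5.2. For kernels with cubic symmetry, Theorem 5.5 gives percolation in slabs and

$$\mathbb P\big(\mathcal E(\ell)\text{ does not cross }\Lambda_R\big)\le Ce^{-cR^{d-1}}\qquad(\ell<\ell_c).$$

In the plane this yields $\ell_c=0$ for all symmetric mark laws (Corollary 5.6).

Section 2 introduces the model and the envelope bound. Sections 3, 4 and 5 contain the three parts just described. Section 6 lists questions that remain open.

## 2 Shot Noise Fields and Their Excursion Sets

Throughout, $d\ge2$, $|x|$ is the maximum norm, and $\Lambda_r(z)=z+\Lambda_r$. Constants $c,C>0$ may change from line to line.

### 2.1 The Envelope Bound

Let $\nu$ be a finite nonzero measure on $\mathbb R\setminus\{0\}$, and let $\eta$ be a Poisson process with intensity $dy\otimes\nu(ds)$. The sum (1.1) runs over the points $(y,s)$ of $\eta$.

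**Assumption 2.1.**

1. For some $\beta>0$ we have $b:=\int(e^{\beta|s|}-1)\,\nu(ds)<\infty$.
2. The kernel $k\ge0$ is bounded, not identically zero, and Hölder continuous with some exponent $\alpha\in(0,1]$.
3. The envelope $\tilde k(r)=\sup_{|x|\ge r}k(x)$ satisfies $\int_0^\infty\tilde k(r)r^{d-1}dr<\infty$.

This assumption is in force from now on. We say that $k$ has *cubic symmetry* if it is invariant under permutations and sign changes of the coordinates.

Put $\chi(x)=\min\{1,(2-2|x|)_+\}$ and $k_L=k\,\chi(\cdot/L)$ for $L\ge1$. Thus $k_L=k$ on $\Lambda_{L/2}$ and $k_L(x)=0$ for $|x|\ge L$. The Hölder constants of the $k_L$ are uniformly bounded. Let $f_L$ be the field with kernel $k_L$, and let $\mathcal E_L(\ell)=\{f_L>\ell\}$.

For every $R$, the sum $\sum_{(y,s)\in\eta}|s|\sup_{x\in\Lambda_R}k(x-y)$ has finite mean. Hence, almost surely, $f$ is continuous and $f_L\to f$ locally uniformly.

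The following form of the Chernoff bound in [10, Section 4] suffices for us. Write $M(B)=\sum_{(y,s)\in\eta,\,y\in B}|s|$.

**Lemma 2.2.** *For measurable $\phi:\mathbb R^d\to[0,1]$ and $t>0$,*

$$\mathbb P\Big(\sum_{(y,s)\in\eta}|s|\phi(y)\ge t\Big)\le\exp\Big(b\int\phi-\beta t\Big). \tag{2.1}$$

*Moreover, for all $x$,*

$$\sup_{\Lambda_L(x)}|f_{2L}-f_L|\le\tilde k(L/2)\,M(\Lambda_{3L}(x)). \tag{2.2}$$

*Proof.* By convexity, $e^{\beta|s|\phi}-1\le\phi\,(e^{\beta|s|}-1)$. The Laplace functional of $\eta$ and Markov's inequality give (2.1). The bound (2.2) follows from $0\le k_{2L}-k_L\le\tilde k(L/2)\mathbf 1_{\Lambda_{2L}}$. ∎

In particular, $\ell_c$ is finite. Indeed, for $n$ distinct unit lattice cubes $Q$, the function $y\mapsto\sum_Q\sup_{x\in Q}k(x-y)$ is bounded by $C$ and has integral at most $Cn$. By (2.1), the probability that $\sup_Q|f|\ge t$ for all these cubes is at most $e^{(C-ct)n}$. The Peierls argument then applies for large $t$.

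### 2.2 Crossing Properties

Paths are understood to be polygonal. This makes no difference for open sets, and it makes the connection events below analytic, hence measurable after completion. We write $S_1\leftrightarrow S_2$ in $\mathcal X$ if a path in $\mathcal X$ joins $S_1$ to $S_2$. We write $\Lambda_m\leftrightarrow\infty$ if $\Lambda_m\leftrightarrow\partial\Lambda_R$ for all $R>m$.

If $\Lambda_m\leftrightarrow\infty$ in $\mathcal E(\ell')$, then $\mathcal E(\ell)$ has an unbounded component for each $\ell<\ell'$. The reason is that finitely many components of $\mathcal E(\ell)$ cover the compact set $\Lambda_m\cap\{f\ge\ell'\}$. The same holds inside a closed slab.

**Definition 2.3.** A *property* is a class $A$ of subsets of $\mathbb R^d$ that is closed under taking supersets.

1. A set $B$ is *pivotal* for $\mathcal X$ if $\mathcal X\cup B\in A$ and $\mathcal X\setminus B\notin A$.
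2. A closed cube $H$ is *neutral* if the following holds. Whenever two sets agree outside the interior of $H$, and either contain $\partial H$ or are disjoint from it, both or neither belong to $A$.
3. A *crossing property* has the form $A=\{\mathcal X:\ S_1\leftrightarrow S_2\text{ in }\mathcal X\cap D\}$. Here $D$ is compact, and $\partial D\cup S_1\cup S_2$ is covered by $6d$ hyperplanes of the form $\{x_i=\text{const}\}$.

We use three kinds of crossing property: $\partial\Lambda_m\leftrightarrow\partial\Lambda_R$, the same connection inside a slab, and *crossing $\Lambda_R$*. The last means joining the faces $\{x_1=\pm R\}$ inside $\Lambda_R$.

Pivotality of $B$ depends only on $\mathcal X\setminus B$, and it passes to supersets of $B$. If two sets agree outside $B$ and exactly one lies in $A$, then $B$ is pivotal for both.

**Lemma 2.4.** *Let $A$ be a crossing property, $x\in\mathbb R^d$ and $r>0$. There is a point $z$ with $|z-x|\le54dr$ such that $\Lambda_{2r}(z)$ and $\Lambda_{4r}(z)$ are neutral.*

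*Proof.* Choose each $z_i$ among the numbers $x_i+9rj$, $0\le j\le6d$, so that $\Lambda_{4r}(z)$ meets none of the hyperplanes. A cube $H$ that avoids the hyperplanes is either disjoint from $D$ or contained in $D\setminus(S_1\cup S_2)$. Only the second case needs an argument. If $\partial H$ is disjoint from the set, no relevant path enters $H$. If $\partial H$ is contained in the set, every path through $H$ can be rerouted along $\partial H$, which is connected since $d\ge2$. ∎

Call a nondegenerate compact interval $J$ *regular* if either $J\subset(0,\infty)$ and $\nu((0,\infty))>0$, or $J\subset(-\infty,0)$ and $\nu((-\infty,0))>0$.

**Remark 2.5.** Given $\ell\ne\ell_c$, choose a nondegenerate compact interval $J$ strictly between them with $0\notin J$. If $J$ is not regular, there are two possibilities.

- All marks are negative and $\ell>0\ge\ell_c$. Then $\mathcal E(\ell)=\mathcal E_L(\ell)=\emptyset$.
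- All marks are positive and $\ell<0\le\ell_c$. Then $\mathcal E(\ell)=\mathcal E_L(\ell)=\mathbb R^d$.

Our results are trivial in both cases. So we may always assume that a regular interval lies strictly between $\ell$ and $\ell_c$.

### 2.3 Examples

Assumption 2.1 covers Gaussian kernels, bounded Matérn kernels, and $(1+|x|)^{-\gamma}$ for every $\gamma>d$. The marks may be constant, Rademacher, Gaussian or exponential.

If $k$ is a nonincreasing function of the Euclidean norm, condition 3 is equivalent to $k\in L^1$. For positive marks this is necessary for $f$ to be finite.

Some continuity of $k$ is also needed. Let $k$ be the indicator of a ball, take unit marks, and let the intensity be critical for the Boolean model. Then $\mathcal E(\ell)$ is that critical model for every $\ell\in(0,1)$.

## 3 An A Priori Estimate for Pivotal Boxes

Fix a regular interval $J$. In this section $C$ and $L_0$ depend only on $d,k,\nu$ and $J$. Let $L\ge L_0$ and $r=2L$.

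A *hybrid* is a random set $\mathcal H=\{g>h\}$ of the following kind. The field $g$ equals $f_L$ or $f_{2L}$ on each piece of a deterministic partition of space into cubes. The threshold $h$ is deterministic and piecewise continuous, with values in $J$. A point of $\eta$ influences $g$ only at distance less than $r$.

Fix a hybrid and a property $A$ for which the events below are measurable. Assume that $\Lambda_{2r}(z)$ and $\Lambda_{4r}(z)$ are neutral. For $\delta\in(0,1]$ set

$$w(x)=\delta\,(1+|x-z|/L)^{-d-1},\qquad \mathcal H^w=\{g>h-w\},\qquad q=\mathbb P(\mathcal H\notin A,\ \mathcal H^w\in A). \tag{3.1}$$

Let $\Pi_\rho$ be the event that $\Lambda_\rho(z)$ is pivotal for $\mathcal H$. We shall bound $\mathbb P(\Pi_\rho)$ by a multiple of $q$.

In the next two lemmas we take $z=0$ and $\rho=2^jr$ with $j\ge3$. Put $B=\Lambda_\rho$ and $B'=\Lambda_{\rho+r}$. The cube $B'$ is tiled by the *blocks* $\Lambda_r(2ri)$, $i\in\mathbb Z^d$, that it contains. Let $K_0=\Lambda_r$ be the central block. For a point configuration $\zeta$, let $F(\zeta)$ be the indicator of $\mathcal H(\zeta)\in A$.

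### 3.1 Exchange of Two Blocks

**Lemma 3.1.** *There is a block $K\subset B'$ such that the map $T$, which exchanges the contents of $K$ and $K_0$ by translation, satisfies*

$$\mathbb P(\Pi_\rho)\le e^{C\rho^d}\,\mathbb P\big(F(\eta)\ne F(T\eta)\big).$$

*Proof.* Suppose first that $J\subset(0,\infty)$. Let $\xi$ be the part of $\eta$ outside $B'$. Let $\eta^+$ and $\eta^-$ consist of the points in $B'\setminus\Lambda_{3r}$ with positive and negative marks, respectively.

Points in $\Lambda_{3r}$ have no influence outside $B$, and $\xi$ has no influence on $B$. Since the kernels are nonnegative and $h>0$,

$$\mathcal H(\xi+\eta^-)\subset\mathcal H(\eta)\setminus B\subset\mathcal H(\xi+\eta^+).$$

On $\Pi_\rho$ we therefore have $F(\xi+\eta^-)=0$, and the event $G'=\{\mathcal H(\xi+\eta^+)\cup B\in A\}$ occurs.

Choose a cube $\Lambda_a(x_0)$ on which $k\ge c_0>0$, and take $L_0\ge2(|x_0|+a)$. Consider the cubes of a fixed grid of mesh $a$ that lie in $B'\setminus\Lambda_{3r}$. Let $G$ be the event that the marks of $\eta^+$ in each of these cubes sum to more than $\max J/c_0$. By independence, $\mathbb P(G)\ge e^{-C\rho^d}$.

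On $G$, the set $\mathcal H(\xi+\eta^+)$ contains $B\setminus\operatorname{int}\Lambda_{4r}$. Since $\Lambda_{4r}$ is neutral, $F(\xi+\eta^+)=1$ on $G\cap G'$. Given $\xi$, both $G$ and $G'$ are increasing in $\eta^+$. The Harris–FKG inequality [16, Chapter 20] gives

$$\mathbb P(G)\,\mathbb P(G'\mid\xi)\le\mathbb P\big(F(\xi+\eta^+)=1\mid\xi\big).$$

Splitting $\Pi_\rho$ according to the value of $F(\xi)$, we obtain

$$\mathbb P(\Pi_\rho)\le\mathbb P\big(F(\xi)\ne F(\xi+\eta^-)\big)+e^{C\rho^d}\,\mathbb P\big(F(\xi)\ne F(\xi+\eta^+)\big).$$

Let $\sigma$ be the sign for which the probability on the right is larger. Enumerate the blocks of $B'\setminus\Lambda_{3r}$ as $K_1,K_2,\dots$. Let $\xi_i$ consist of $\xi$ and the points of $\eta^\sigma$ in $K_1\cup\dots\cup K_i$. There are at most $C\rho^d$ blocks, so for some deterministic $i$,

$$\mathbb P(\Pi_\rho)\le e^{C\rho^d}\,\mathbb P\big(F(\xi_{i-1})\ne F(\xi_i)\big). \tag{3.2}$$

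Take $K=K_i$. The configurations $T\xi_i$ and $\xi_{i-1}$ differ only by points in $K_0$, and neither has points in $\Lambda_{3r}\setminus K_0$. Their fields agree outside the interior of $\Lambda_{2r}$ and vanish on its boundary. Neutrality gives $F(T\xi_i)=F(\xi_{i-1})$.

Finally, the event $\{\eta=\xi_i\}$ says that there are no further points in $B'$. It is independent of $\xi_i$ and has probability at least $e^{-C\rho^d}$. On this event, $F(\xi_{i-1})\ne F(\xi_i)$ is equivalent to $F(T\eta)\ne F(\eta)$. The claim now follows from (3.2).

If $J\subset(-\infty,0)$, change the signs of the marks and of $h$. Replace $\mathcal H$ by its complement, and $A$ by $\{\mathcal X:\mathcal X^c\notin A\}$. This preserves pivotality, neutrality and the event $F(\eta)\ne F(T\eta)$. The proof above works equally for $\{g\ge h\}$, so it applies. ∎

### 3.2 Decomposition into Small Moves

**Lemma 3.2.** *For every exchange $T$ of two blocks of $B'$,*

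$$\mathbb P\big(F(\eta)\ne F(T\eta)\big)\le(\rho/\delta)^Cq+e^{C\rho^d-\beta\rho^{d+1}}\,\mathbb P(\Pi_{2\rho}).$$

*Proof.* The fields of $\eta$ and $T\eta$ agree outside $\Lambda_{2\rho}$, so $F(\eta)\ne F(T\eta)$ implies $\Pi_{2\rho}$. The event $\Pi_{2\rho}$ depends only on points outside $B'$, and is therefore independent of $M(B')$. By (2.1), the case $M(B')>\rho^{d+1}$ contributes at most the second term.

For the remaining case, divide each block into $n^d$ equal cubes. Any permutation of the vertices of a connected graph with $V$ vertices is a product of at most $V^2$ transpositions along edges. Hence

$$T=T_N\circ\dots\circ T_1,\qquad N\le C(\rho n)^{2d},$$

where each $T_i$ exchanges two adjacent small cubes in $B'$ by translation. Put $\eta_0=\eta$ and $\eta_i=T_i\eta_{i-1}$. Each $\eta_i$ has the law of $\eta$, and all have the same value of $M(B')$.

Suppose that $M(B')\le\rho^{d+1}$. By Hölder continuity, the fields of $\eta_{i-1}$ and $\eta_i$ differ by at most

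$$C\rho^{d+1}(2r/n)^\alpha\,\mathbf 1_{\Lambda_{2\rho}}.$$

On $\Lambda_{2\rho}$ we have $w\ge\delta(3\rho)^{-d-1}$. So we can choose $n\le(\rho/\delta)^C$ such that the difference is at most $w$ everywhere.

If also $F(\eta)\ne F(T\eta)$, then two consecutive configurations have different values of $F$. The one with $F=0$ satisfies $\mathcal H\notin A$ and $\mathcal H^w\in A$. A union bound shows that this has probability at most $(N+1)q$. ∎

The two lemmas combine to give the main result of this section.

**Proposition 3.3.** *There are $C_1$ and $L_0$, depending only on $d,k,\nu,J$, such that in the setting of (3.1), for all $L\ge L_0$ and $\rho\ge r$,*

$$\mathbb P(\Pi_\rho)\le\delta^{-C_1}e^{C_1\rho^d}q.$$

*Proof.* Since $\Pi_\rho$ increases with $\rho$, it suffices to treat $\rho=2^jr$ with $j\ge3$. The lemmas give

$$\mathbb P(\Pi_\rho)\le\delta^{-C}e^{C\rho^d}q+e^{C\rho^d-\beta\rho^{d+1}}\mathbb P(\Pi_{2\rho}).$$

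With this $C$, put $p(\rho)=e^{-C\rho^d}\mathbb P(\Pi_\rho)$. If $L_0$ is large, then

$$p(\rho)\le\delta^{-C}q+e^{C2^d\rho^d-\beta\rho^{d+1}}p(2\rho)\le\delta^{-C}q+\tfrac12p(2\rho).$$

As $p\le1$, iteration yields $p(\rho)\le2\delta^{-C}q$. ∎

## 4 Approximability by Fields of Finite Range

We keep the regular interval $J$. All estimates in this section are uniform over crossing properties.

### 4.1 Truncation of the Kernel

**Lemma 4.1.** *There are constants $\kappa$ and $C_2$ with the following property. Put*

$$\delta_L=\kappa L^d\,\tilde k(L/2)+1/L.$$

*Let $L$ be large, let $[\ell-C_2\delta_L,\ell]\subset J$, and let $(f',f'')$ be either $(f_L,f_{2L})$ or $(f_{2L},f_L)$. Then every crossing property $A$ satisfies*

$$\mathbb P(\{f'>\ell\}\in A)\le\mathbb P(\{f''>\ell-C_2\delta_L\}\in A).$$

*Proof.* For any fixed $\kappa$, Assumption 2.1 gives

$$\sum_{j\ge0}\delta_{2^jL}\le C\kappa\int_{L/4}^\infty\tilde k(t)\,t^{d-1}dt+\frac2L\longrightarrow0\qquad(L\to\infty). \tag{4.1}$$

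In particular, we may assume $\delta_L\le1$.

Cover the domain $D$ of $A$ by disjoint half-open cubes $Q_1,\dots,Q_n$ of side $L$, with centres $x_i\in L\mathbb Z^d$. Let $z_i$ be given by Lemma 2.4 for $x_i$ and $r=2L$. Let $w_i$ be the function in (3.1) with centre $z_i$ and $\delta=\delta_L$. Then $\delta_L+\sum_iw_i\le C_2\delta_L$, where $C_2$ depends only on $d$.

Let $g_i$ equal $f''$ on $Q_1\cup\dots\cup Q_i$ and $f'$ elsewhere. Define

$$h_i=\ell-\delta_L\mathbf 1_{Q_1\cup\dots\cup Q_i}-\sum_{j<i}w_j,\qquad \mathcal H_i=\{g_i>h_i\},\qquad \mathcal H_i^+=\{g_i>h_i-w_i\},$$

and put $\mathcal H_0^+=\{f'>\ell\}$.

The sets $\mathcal H_{i-1}^+$ and $\mathcal H_i$ agree outside $Q_i$. By (2.2), the first is contained in the second unless the event

$$E_i=\{M(\Lambda_{3L}(x_i))>\kappa L^d\}$$

occurs. Take $\rho=(108d+5)L$, so that $\Lambda_\rho(z_i)\supset\Lambda_{5L}(x_i)$. If $\mathcal H_{i-1}^+\in A$ and $\mathcal H_i\notin A$, then $E_i$ occurs and $\Lambda_\rho(z_i)$ is pivotal for $\mathcal H_i$. These two events depend on disjoint parts of $\eta$. By (2.1), Proposition 3.3 and $\delta_L\ge1/L$,

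$$\mathbb P(\mathcal H_{i-1}^+\in A,\ \mathcal H_i\notin A)\le e^{(6^db-\beta\kappa)L^d}L^{C_1}e^{C_1\rho^d}\;\mathbb P(\mathcal H_i\notin A,\ \mathcal H_i^+\in A).$$

Choose $\kappa$, independently of $L$, so that the prefactor is at most one. Then $\mathbb P(\mathcal H_{i-1}^+\in A)\le\mathbb P(\mathcal H_i^+\in A)$ for every $i$. Since $\mathcal H_n^+\cap D\subset\{f''>\ell-C_2\delta_L\}$, the claim follows. ∎

**Theorem 4.2.** *Let $\ell<\ell'$ lie in a regular interval. For all sufficiently large $L$ and all crossing properties $A$,*

$$\mathbb P(\mathcal E(\ell')\in A)\le\mathbb P(\mathcal E_L(\ell)\in A),\qquad \mathbb P(\mathcal E_L(\ell')\in A)\le\mathbb P(\mathcal E(\ell)\in A).$$

*Proof.* Let $\ell''=(\ell+\ell')/2$. For large $L$, (4.1) and repeated use of Lemma 4.1 give

$$\mathbb P(\mathcal E_L(\ell')\in A)\le\mathbb P(\mathcal E_{2^jL}(\ell'')\in A)\le\mathbb P(\mathcal E_L(\ell)\in A)\qquad(j\ge0).$$

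By uniform convergence on $D$, almost surely

$$\mathcal E(\ell')\cap D\subset\mathcal E_{2^jL}(\ell'')\cap D\subset\mathcal E(\ell)$$

for all large $j$. Letting $j\to\infty$ proves both inequalities. ∎

**Corollary 4.3 (Locality).** *The critical level of $f_L$ tends to $\ell_c$ as $L\to\infty$.*

*Proof.* Apply Theorem 4.2 to the properties $\partial\Lambda_m\leftrightarrow\partial\Lambda_R$ and let $R\to\infty$. Do this on intervals arbitrarily close to $\ell_c$ on either side. Remark 2.5 covers intervals that are not regular. ∎

### 4.2 Stability under Sparse Defects

Fix $L\ge L_0$. Select each box $\Lambda_\rho(x)$, $x\in L\mathbb Z^d$, independently with probability $\varepsilon\le1/2$. Let $O_{\rho,\varepsilon}$ be the union of the selected boxes. Sets of this kind are always taken independent of $\eta$ and of each other.

**Proposition 4.4.** *Let $\ell<\ell'$ lie in $J$ and let $\rho>0$. Let $O=O_{\rho',\varepsilon'}$ with $\rho'\le\rho$ and $0\le\varepsilon'\le1/2$. For all sufficiently small $\varepsilon>0$ and all crossing properties $A$,*

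$$\mathbb P(\mathcal E_L(\ell')\in A)\le\mathbb P(\mathcal E_L(\ell)\setminus O_{\rho,\varepsilon}\in A), \tag{4.2}$$

$$\mathbb P(\mathcal E_L(\ell')\cup O\cup O_{\rho,\varepsilon}\in A)\le\mathbb P(\mathcal E_L(\ell)\cup O\in A). \tag{4.3}$$

*Proof.* List the finitely many sites $x_i$ for which $\Lambda_\rho(x_i)$ meets $D$. Choose $z_i$ and $w_i$ as in Lemma 4.1, but with a fixed $\delta$ so small that $\sum_iw_i\le\ell'-\ell$.

Start from the set on the left of either inequality. Step $i$ consists of two changes. First, in the case of (4.2), we let the box at $x_i$ be deleted with probability $\varepsilon$. In the case of (4.3), we instead remove it from $O_{\rho,\varepsilon}$. Second, we lower the threshold by $w_i$. It suffices to show that a complete step does not decrease the probability of $A$.

After the first change, the set has the form $\mathcal X=\mathcal H\setminus\mathcal O$ or $\mathcal X=\mathcal H\cup\mathcal O$. Here $\mathcal H$ is a hybrid and $\mathcal O$ is a union of independently selected boxes. Choose $\rho_1$, depending only on $d,L,\rho$, so that $B=\Lambda_{\rho_1}(z_i)$ contains $\Lambda_\rho(x_i)$ and $\Lambda_{8L}(z_i)$. The first change costs at most

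$$\varepsilon\,\mathbb P(B\text{ is pivotal for }\mathcal X).$$

Let $\mathcal O'$ be the union of the selected boxes that do not meet $B$. Define $A'=\{\mathcal Z:\mathcal Z\setminus\mathcal O'\in A\}$ in the first case and $A'=\{\mathcal Z:\mathcal Z\cup\mathcal O'\in A\}$ in the second. The cubes $\Lambda_{4L}(z_i)$ and $\Lambda_{8L}(z_i)$ avoid $\mathcal O'$, so they are neutral for $A'$.

The box $\hat B=\Lambda_{\rho_1+2\rho}(z_i)$ contains every selected box that meets $B$. Consequently, if $B$ is pivotal for $\mathcal X$ with respect to $A$, then $\hat B$ is pivotal for $\mathcal H$ with respect to $A'$. Proposition 3.3, applied conditionally on $\mathcal O'$, gives

$$\mathbb P(B\text{ is pivotal for }\mathcal X)\le C\,\mathbb P(\mathcal H\notin A',\ \mathcal H^{w_i}\in A').$$

With probability at least $c$, independently of $\eta$ and $\mathcal O'$, no selected box meets $B$. On that event $\mathcal O=\mathcal O'$. The second change therefore gains at least $(c/C)\,\mathbb P(B\text{ is pivotal for }\mathcal X)$.

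The constants do not depend on $A$, $i$ or $\varepsilon$. So any $\varepsilon\le\min\{1/2,c/C\}$ works. ∎

## 5 Sharpness of the Phase Transition

In this section a *cell* is a closed cube $Q_x=\Lambda_{L/2}(x)$ with $x\in L\mathbb Z^d$.

### 5.1 The Subcritical Phase

We use two published results. The first is the OSSS inequality [19], in the form for general product spaces given in [8]. The second is [7, Lemma 3.1], after rescaling the parameter.

**Lemma 5.1.**

1. *Let $F$ be a $\{0,1\}$-valued function of finitely many independent variables $X_i$. Suppose that an algorithm determines $F$ by querying them one at a time, and that it queries $X_i$ with probability $\pi_i$. Then $\operatorname{Var}F\le\sum_i\pi_iI_i$, where $I_i$ is the probability that resampling $X_i$ changes $F$.*
2. *Let $\theta_n:[0,\varepsilon_0]\to[0,1]$, $n\ge0$, be nondecreasing differentiable functions that converge pointwise. Suppose that $\theta_n'\ge c\,n\theta_n/\Sigma_n$ for $n\ge1$, where $\Sigma_n=\sum_{i<n}\theta_i$. Then there is $\varepsilon_*\in[0,\varepsilon_0]$ such that $\theta_n(\varepsilon)$ decays exponentially in $n$ for $\varepsilon<\varepsilon_*$, and $\lim_n\theta_n(\varepsilon)>0$ for $\varepsilon>\varepsilon_*$.*

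**Theorem 5.2.** *Under Assumption 2.1, for every $\ell>\ell_c$ there are $c,C>0$ such that*

$$\mathbb P\big(\Lambda_1\leftrightarrow\partial\Lambda_R\text{ in }\mathcal E(\ell)\big)\le Ce^{-cR}\qquad(R>1).$$

*Proof.* By Remark 2.5 we may choose $\ell_1<\ell_2<\ell_3<\ell_4$ in a regular interval inside $(\ell_c,\ell)$. Fix $L$ so large that Theorem 4.2 applies to the pairs $(\ell_1,\ell_2)$ and $(\ell_3,\ell_4)$. Put $a=3L$, $\theta_0=1$, and

$$\theta_n(\varepsilon)=\mathbb P\big(\Lambda_a\leftrightarrow\partial\Lambda_{(n+1)a}\text{ in }\mathcal E_L(\ell_3)\cup O_{2L,\varepsilon}\big),\qquad n\ge1.$$

By (4.3) and Theorem 4.2, there is $\varepsilon_0>0$ such that $\theta_n(\varepsilon_0)$ is at most the corresponding probability for $\mathcal E(\ell_1)$. Hence $\theta_n(\varepsilon_0)\to0$.

*Influences.* Let $X_x$ consist of the points of $\eta$ in $Q_x$ and the Bernoulli variable $\omega_x$ that selects the box at $x$. Resampling $X_x$ changes the set only inside $\Lambda_{2L}(x)$. If the outcome changes, then setting $\omega_x=1$ in the configuration without a connection creates one. Russo's formula therefore gives $\sum_xI_x\le2\theta_n'$.

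*Revealments.* For $1\le j\le n$, consider the following algorithm. It first inspects all cells that meet $\partial\Lambda_{ja}$. It then repeatedly inspects any cell joined to $\partial\Lambda_{ja}$, inside $\Lambda_{(n+1)a}$, through the part of the set already known. To inspect $Q_y$, it queries the $X_x$ with $|x-y|\le2L$. This determines the outcome, since every relevant path meets $\partial\Lambda_{ja}$.

Let $i=\lfloor\,\big||x|-ja\big|/a\rfloor$. If $i\ge2$ and $X_x$ is queried, then $\Lambda_a(x)\leftrightarrow\partial\Lambda_{ia}(x)$. So the query probability is at most $\theta_{\max\{i-1,0\}}$. For fixed $x$, each $i$ arises from at most two values of $j$. Since $\theta_i$ is nonincreasing in $i$, the query probabilities sum over $j$ to at most $4\Sigma_n$. Averaging Lemma 5.1(1) over $j$ yields

$$\theta_n(1-\theta_n)\le\frac{8\Sigma_n}{n}\,\theta_n'.$$

*Conclusion.* With positive probability $f_L\le\ell_3$ on $\Lambda_a$. If $\ell_3>0$, it suffices that there are no points nearby. If $\ell_3<0$, it suffices that there are no positive marks nearby and enough negative ones, as in the event $G$ of Lemma 3.1. Hence $1-\theta_n\ge c$, uniformly in $n\ge1$ and $\varepsilon\le\varepsilon_0$.

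Lemma 5.1(2) now applies. Since $\theta_n(\varepsilon_0)\to0$, we have $\varepsilon_*=\varepsilon_0$, so $\theta_n(0)$ decays exponentially. Theorem 4.2 transfers this decay to $\mathcal E(\ell_4)$, which contains $\mathcal E(\ell)$. ∎

### 5.2 The Supercritical Phase

Assume now that $k$ has cubic symmetry and that $\ell<\ell_c$. We adapt the seeds, steering and sprinkling of Grimmett and Marstrand [12]. Proposition 4.4 shortens their argument, because it allows us to sprinkle whole boxes.

Choose $\ell_0<\dots<\ell_5$ in a regular interval inside $(\ell,\ell_c)$. Fix $L$ so large that Theorem 4.2 applies to $(\ell_0,\ell_1)$ and $(\ell_4,\ell_5)$. We measure lengths in units of $L$ and write $\mathcal Z=\mathcal E_L(\ell_3)$. The set $\mathcal Z\cap Q_y$ then depends only on the points in the cells $Q_x$ with $|x-y|\le1$.

The remaining parameters are chosen in the following order.

1. Take $\varepsilon\in(0,1/2]$ so small that (4.2) holds for $(\ell_3,\ell_4)$ with radius $1/2$, and (4.3) holds for $(\ell_1,\ell_2)$ with radius $3$ and $O=\emptyset$. Put $\mathcal X=\mathcal Z\setminus O_{1/2,\varepsilon}$, so that cells are deleted independently with probability $\varepsilon$.
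2. Put $\varepsilon_1=\varepsilon/400$ and $\tau=\log(1-\varepsilon_1)/\log\varepsilon\in(0,1)$. Choose $\gamma>0$ with $\gamma^\tau\le1/100$, and put $\gamma'=\frac12\gamma^{2^dd!}$.
3. Choose an integer $m\ge3$ with $\mathbb P(\Lambda_m\leftrightarrow\infty\text{ in }\mathcal X)\ge1-\gamma'$. This is possible by Theorem 4.2 and (4.2), since by ergodicity $\mathcal E(\ell_5)$ almost surely has an unbounded component.
4. Take $\varepsilon'>0$ so small that (4.3) holds for $(\ell_2,\ell_3)$ with radius $m$, density $\varepsilon'$ and $O=O_{3,\varepsilon}$. Put $\varepsilon_2=\varepsilon'/400$.
5. Choose an integer $n\ge m$ with $(1-\varepsilon_2)^n\le\gamma'$.

Let $\mathcal Y=\mathcal Z\cup O_{3,\varepsilon}\cup O_{m,\varepsilon'}$. Two applications of (4.3) and one of Theorem 4.2 give

$$\mathbb P(\mathcal Y\in A)\le\mathbb P(\mathcal E(\ell_0)\in A)\qquad\text{for all crossing properties }A. \tag{5.1}$$

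Identify $\mathbb Z^2$ with $\mathbb Z^2\times\{0\}^{d-2}$, and put $B_v=\Lambda_{3n}(2nv)\cap\mathbb Z^d$ for $v\in\mathbb Z^2$.

**Lemma 5.3.** *Declare sites to be seeds independently with probability $\varepsilon_2$. Let $v,v'$ be neighbours in $\mathbb Z^2$ and let $x\in B_v$. Let $V$ be the event that a path in $\mathcal X\cap\Lambda_{4n}(x)$ joins $\Lambda_m(x)$ to the cell of a seed in $B_{v'}$. Then $\mathbb P(V)\ge1-\gamma$.*

*Proof.* For $j=1,2$, let

$$W_j=\{y\in\mathbb Z^d:\ jn\le y_1\le(j+1)n,\ \ 0\le y_i\le3n\text{ for }i\ge2\}.$$

The images of $W_j$ under the $2^dd!$ symmetries of the cube cover all sites with $jn\le|y|\le(j+1)n$. A path from $\Lambda_m$ to $\partial\Lambda_{3n}$ meets the cells of at least $n$ such sites. So, with probability at least $1-2\gamma'$, a path in $\mathcal X\cap\Lambda_{4n}$ joins $\Lambda_m$ to the cell of a seed in some image of $W_j$.

The events belonging to the individual images have equal probability. They increase with positive points and seeds, and decrease with negative points and deletions. By the Harris–FKG inequality, each fails with probability at most $(2\gamma')^{1/(2^dd!)}=\gamma$.

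By symmetry we may assume $v'=v+e_1$. Write $x=2nv+u$. Take $j=1$ if $u_1\ge0$ and $j=2$ otherwise. In each coordinate $i\ge2$, reflect $W_j$ if $u_i>0$. The translate by $x$ of the resulting set lies in $B_{v'}$, which proves the claim. ∎

Let $\mathbb G$ be a finite subgraph of $\mathbb Z^2$, and put $\mathbb S=\bigcup_{v\in\mathbb G}\Lambda_{8n}(2nv)$. To each oriented edge $(v,v')$ we attach an independent *layer*. In this layer, every site $y\in\Lambda_{8n}(2nv)$ independently carries a *bridge* $\Lambda_3(y)$ with probability $\varepsilon_1$, and a *seed box* $\Lambda_m(y)$ with probability $\varepsilon_2$. We also take one initial layer of seed boxes on all of $\mathbb Z^d$.

A site belongs to at most $4\cdot9^2+1<400$ layers. Hence the union of $\mathcal Z$ and all layers is stochastically dominated by $\mathcal Y$.

Let $\mathbb V_0$ be a set of vertices $v$, chosen as a function of the initial layer, for which $2nv$ is an initial seed. Call these vertices *reached*. At any stage, form the union of $\mathcal Z$, the boxes $\Lambda_m(2nv)$ with $v\in\mathbb V_0$, and the edge layers used so far. The *cluster* consists of the points joined to those initial boxes inside the intersection of this union with $\mathbb S$.

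As long as there is an untested edge from a reached vertex $v$ to an unreached vertex $v'$, we test the first such edge by adding its layer. We declare $v'$ reached if the new cluster contains a seed box of this layer centred in $B_{v'}$.

**Lemma 5.4.** *Given the past, each test succeeds with probability at least $0.99$.*

*Proof.* The present cluster contains $\Lambda_m(x)$ for some $x\in B_v$. Let $U_0$ be the set of sites whose cells meet the cluster. Let $U_1$ and $U_2$ be its neighbourhoods in $\mathbb Z^d$ of radius $1$ and $2$.

A path cannot leave the cells of $U_0$ without first touching another cell. Therefore, given the layers used so far, the event that the exploration has had a prescribed history and a prescribed $U_0$ depends only on $\mathcal Z$ in the cells of $U_0$. Conditionally on this event, $\eta$ is still a Poisson process outside the cells of $U_1$. In particular, $\mathcal Z$ has its unconditional law on the cells outside $U_2$.

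Let $E$ be the event that the new layer has no seed in $B_{v'}\cap U_2$. If $E$ fails, the test succeeds, because $m\ge3$.

Introduce fresh, auxiliary deletions of cells with probability $\varepsilon$. Call $u\in U_2$ a *contact* if $Q_u$ is joined to the cell of a new seed in $B_{v'}$ by a path with the following properties:

- it lies in $\mathcal Z\cap\Lambda_{4n}(x)$;
- it lies in the union of the cells outside $U_2$;
- it avoids the deleted cells outside $U_2$.

Let $N$ be the number of contacts. The conditional law of $(\mathbf 1_E,N)$ equals its law in the unconditioned model, with $x$ and $U_2$ held fixed.

In that model, suppose that $E$ and the event $V$ of Lemma 5.3 both occur. Follow the path in $V$ from the seed until it first meets a cell of $U_2$. That cell belongs to a contact and is not deleted. The contacts are independent of the deletions in $U_2$, so

$$\mathbb E[\varepsilon^N\mathbf 1_E]\le\mathbb P(V^c)\le\gamma.$$

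In the exploration, a bridge at a contact $u$ lies in $\mathbb S$ and contains both $Q_u$ and a cell of $U_0$. It therefore makes the test succeed. By Jensen's inequality, the probability of failure is at most

$$\mathbb E[(1-\varepsilon_1)^N\mathbf 1_E]=\mathbb E\big[(\varepsilon^N\mathbf 1_E)^\tau\big]\le\gamma^\tau\le1/100.\qquad∎$$

Each edge is tested at most once. By the usual sequential coupling, the reached set dominates the cluster of $\mathbb V_0$ in an independent bond percolation on $\mathbb G$ with parameter $0.99$.

**Theorem 5.5.** *Let Assumption 2.1 hold, let $k$ have cubic symmetry, and let $\ell<\ell_c$. Then there are $t,c,C>0$ such that $\mathcal E(\ell)\cap(\mathbb R^2\times[-t,t]^{d-2})$ almost surely has an unbounded component, and*

$$\mathbb P\big(\mathcal E(\ell)\text{ does not cross }\Lambda_R\big)\le Ce^{-cR^{d-1}}\qquad(R\ge1).$$

*Proof.* The origin is an initial seed with probability $\varepsilon_2$, and bond percolation on $\mathbb Z^2$ with parameter $0.99$ is supercritical. Run the exploration from the origin in larger and larger squares. It shows that $\partial\Lambda_m\leftrightarrow\partial\Lambda_R$ in $\mathcal Y$, inside the slab with $t=8n$, with probability bounded below uniformly in $R$.

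By (5.1), the same holds for $\mathcal E(\ell_0)$. Thus $\mathcal E(\ell)$ has an unbounded component in the slab with positive probability. By ergodicity under translations along the slab, this probability is one.

For the second assertion we may assume that $R$ is large. Take

$$\mathbb G=[-N_1,N_1]\times[-N_2,N_2],\qquad N_1=\lceil R/(2n)\rceil+2,\quad N_2=\lfloor R/(2n)\rfloor-4.$$

Let $\mathbb V_0$ consist of the vertices on the left side that carry an initial seed. If the exploration reaches the right side, then $\mathcal Z$ together with the layers crosses $\Lambda_R$ inside the slab.

In the bond percolation, the maximal number of edge-disjoint open crossings from left to right equals the minimal number of open edges cut by a dual path from top to bottom. Such a dual path has length $j>2N_2$. If it cuts fewer than $N_2$ open edges, then more than half of the edges it cuts are closed. The probability that such a path exists is at most

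$$2N_1\sum_{j>2N_2}3^j\,2^j\,(0.01)^{j/2}\le Ce^{-cR}.$$

Otherwise, at least $N_2/3$ vertices on the left are connected to the right side. One of them carries an initial seed, except with probability $(1-\varepsilon_2)^{N_2/3}$. So $\mathcal Y$ crosses $\Lambda_R$ inside the slab with probability at least $1-e^{-cR}$.

Translate the slab by multiples of $20n$ in the last $d-2$ coordinates. At least $cR^{d-2}$ translates fit into $\mathbb R^2\times[-R,R]^{d-2}$, and the restrictions of $\mathcal Y$ to them are independent. Hence $\mathcal Y$ fails to cross $\Lambda_R$ with probability at most $e^{-cR^{d-1}}$. Inequality (5.1) completes the proof. ∎

Since $\mathcal E(\ell)\subset\{f\ge\ell\}\subset\mathcal E(\ell')$ for $\ell'<\ell$, Theorems 5.2 and 5.5 also hold for closed excursion sets. They apply to sublevel sets as well, because $-f$ satisfies Assumption 2.1.

### 5.3 The Planar Critical Level

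**Corollary 5.6.** *Let $d=2$, let Assumption 2.1 hold, and let $k$ have cubic symmetry. Then $\ell_c(-f)=-\ell_c(f)$. In particular, $\ell_c=0$ whenever $\nu$ is symmetric.*

*Proof.* By Theorems 5.2 and 5.5, the probability that $\{f>\ell\}$ crosses $\Lambda_R$ tends to $0$ for $\ell>\ell_c(f)$ and to $1$ for $\ell<\ell_c(f)$. The analogous statements hold for $-f$ and for vertical crossings.

Suppose that $-\ell_c(-f)<\ell<\ell_c(f)$ for some $\ell$. With probability tending to one, $\{f>\ell\}$ crosses horizontally and $\{f<\ell\}$ crosses vertically. This is impossible, since the two sets are disjoint.

Suppose instead that $\ell_c(f)<\ell<\ell'<-\ell_c(-f)$. The open sets $\{f>\ell\}$ and $\{f<\ell'\}$ cover the square. By the Hex theorem [11], applied on a sufficiently fine grid, the first crosses horizontally or the second crosses vertically. But both probabilities tend to zero, which is again a contradiction.

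Finally, if $\nu$ is symmetric, then $f$ and $-f$ have the same law. ∎

## 6 Outlook

Our results concern levels $\ell\ne\ell_c$ and say nothing about the critical level itself. The comparison in Theorem 4.2 is limited to monotone connection events. In particular, for $d\ge3$ it does not give exponential tails for the diameters of bounded components in the supercritical phase, as are known for Bernoulli percolation [4, 12].

Lemma 3.1 uses both the positivity of the kernel and the finiteness of $\nu$. Kernels that change sign, and the noises of infinite activity treated in [10], would require a different local modification.

For centred marks the field can also be defined for kernels that are only square integrable. The losses of level in (4.1) are then no longer summable, so that regime calls for an estimate that exploits cancellation between the marks.
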